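\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\card}{\mathsf{card}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the smoothness of invariant densities for randomly switched flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bena\"im and Tough on the regularity of invariant densities for random switching between two transverse vector fields on the torus. It rests on a criterion involving a single bounded time interval, and uses no spectral radius estimate, no multiplicative ergodic theorem and no classification of torus flows. The same criterion yields their theorem on fast switching. Both results are obtained under weaker assumptions.
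\end{abstract}

\tableofcontents

\section{Introduction}

This paper offers an elementary route to the smoothness of invariant densities of {\em piecewise deterministic Markov processes} which follow one of finitely many flows and change flow at random times.

For these processes, bracket conditions give absolute continuity of the invariant distributions, as shown by Bakhtin and Hurth \cite{BH} and by Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ}. Smoothness is more delicate, since a contracting flow can pile up mass faster than switching spreads it. Bakhtin, Hurth, Lawley and Mattingly \cite{BHLM} proved it for two transverse flows on $\TT^2$ which have no periodic orbit and preserve smooth positive densities. Bena\"im and Tough \cite[Theorem 4.6]{BT} then treated arbitrary transverse $C^r$ vector fields, $r\geq 2$. For $1\leq k\leq r$, they proved that there are finitely many ergodic measures, all with $C^{k-1}$ densities, provided that both switching rates exceed $k$ times the contraction rate of every stable periodic orbit. This is the theorem we set out to reprove. Their other main regularity result \cite[Theorem 4.15]{BT}, first obtained in \cite{BT23} in the presence of an accessible point, concerns fast switching on any compact manifold. We reprove it too.

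The proof of the torus theorem in \cite{BT}, the only one known to us, passes to an auxiliary discrete time chain and decomposes its powers according to the first switch. It needs the spectral radii on $C^{k-1}$ of the transfer operators of the flows. These are estimated through the theorems of Oseledets and Schreiber, and the resulting exponents are computed through the classification of torus flows and Denjoy's theorem. Finiteness of the set of ergodic measures comes from control theory.

Our approach is to stop the process at a time chosen uniformly in $(T,T+1)$. The resulting kernel visibly preserves every invariant distribution, and all the maps that occur have uniformly bounded derivatives. Only the top order term of the chain rule then matters. Regularity follows once the switching paths which fail to spread mass in all directions have total weight less than one, for a single $T$. On the torus these are just the two paths with no switch, so that everything reduces to a bound on the first derivative of each flow. That bound comes from a scalar differential equation.

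We keep three ingredients of \cite{BT}, and prove them where they are used: the splitting of a kernel as $Q+\Delta$ followed by a geometric series (their Theorem 2.8), the smoothing effect of submersions (Proposition 3.2, in the line of \cite{BH,BLMZ}), and a norm giving small weight to high derivatives (Lemma 3.14). Bena\"im and Bichard \cite{BB} have applied the method of \cite{BT} to two affine vector fields, sorting paths by their number of switches and using analyticity to show that almost every choice of times gives a submersion. Our criterion is close in spirit. Its main new features are the bounded time interval and a cutoff that may depend on the position.

Section \ref{sec:criterion} contains the criterion (Theorem \ref{th:criterion}). Section \ref{sec:torus} deduces the torus theorem (Theorem \ref{th:torus}), which turns out to hold for $C^1$ vector fields and with a separate condition on each rate. Section \ref{sec:fast}, which is independent of Section \ref{sec:torus}, deduces the fast switching theorem (Theorem \ref{th:fast}), with brackets of any order. Apart from calculus and standard properties of flows, we use only Birkhoff's ergodic theorem, Poincar\'e's recurrence theorem, and the facts that extreme invariant probability measures are ergodic and distinct ergodic ones are mutually singular.

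\section{Notation and a criterion for regularity}
\label{sec:criterion}

Throughout, $M$ is a smooth compact Riemannian manifold without boundary, of dimension $d$ and with volume measure $m$. We fix an integer $k\geq1$, a finite set $E$, and $C^k$ vector fields $F_i$, $i\in E$, with flows $\Phi_i^t$. We put $\M=M\times E$ and write $\m$ for the product of $m$ and the counting measure.

Let $(I_t)$ be a Markov chain on $E$ with constant jump rates $\alpha_{ij}\geq0$, where $\alpha_{ii}=0$, and let $\alpha_i=\sum_j\alpha_{ij}$. The process under study is $Z_t=(X_t,I_t)$, where $\dot X_t=F_{I_t}(X_t)$. Its semigroup is denoted by $(P_t)$, and a probability measure $\mu$ on $\M$ is {\em invariant} if $\mu P_t=\mu$ for all $t\geq0$. Densities are taken with respect to $\m$.

\subsection{Switching paths}

A {\em path} is a pair $\theta=(\bi,t)$ consisting of a word $\bi=(i_1,\ldots,i_\ell)\in E^\ell$, $\ell\geq1$, and durations $t\in(0,\infty)^\ell$. We associate to it
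$$\varphi_\theta=\Phi_{i_\ell}^{t_\ell}\circ\cdots\circ\Phi_{i_1}^{t_1},\qquad
\psi_\theta=\varphi_\theta^{-1},\qquad J_\theta=|\det D\psi_\theta|,$$
and
$$p(\theta)=\prod_{n=1}^{\ell}e^{-\alpha_{i_n}t_n}\prod_{n=1}^{\ell-1}\alpha_{i_ni_{n+1}}.$$
Given $T>0$, let $\Theta$ be the set of paths with $p(\theta)>0$ and $T<t_1+\cdots+t_\ell<T+1$. This is a countable disjoint union of open subsets of Euclidean spaces, on which $d\theta$ denotes Lebesgue measure.

Start $(I_t)$ at $i$ and record the states visited, and the time spent at each visit, up to an independent time uniform on $(T,T+1)$. The recorded path has law $p(\theta)d\theta$ on $\{\theta\in\Theta: i_1=i\}$. Hence $\int_\Theta p\,d\theta=\card(E)$, and
\begin{equation}
\label{eq:P}
Pf(x,i):=\int_T^{T+1}P_sf(x,i)\,ds=\int_{\{i_1=i\}}f(\varphi_\theta(x),i_\ell)\,p(\theta)\,d\theta .
\end{equation}

For a fixed word, $\varphi_\theta(x)$ and $\psi_\theta(x)$ are $C^k$ in $(x,t)$. Gronwall's lemma, applied to the variational equations, bounds the derivatives of $\psi_\theta$ in the space variable, up to order $k$, by a constant depending only on $T$ and the vector fields. In particular
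$$W_\theta(y):=J_\theta(y)\max\big(1,\|D\psi_\theta(y)\|\big)^{k-1}$$
is bounded on $M\times\Theta$, independently of the rates.

Write $\phi^*F(x)=D\phi(x)^{-1}F(\phi(x))$. We call $\theta$ {\em regular at $x$} if the vectors
\begin{equation}
\label{eq:v}
v_n(x,\theta)=(\Phi_{i_1}^{t_1})^*\cdots(\Phi_{i_{n-1}}^{t_{n-1}})^*F_{i_n}(x),\qquad 1\leq n\leq\ell,
\end{equation}
span $T_xM$. Clearly a path is regular at $x$ as soon as one of its initial segments is. If $y=\varphi_\theta(x)$, the chain rule gives
\begin{equation}
\label{eq:rank}
v_n(x,\theta)=D\varphi_\theta(x)^{-1}\partial_{t_n}\varphi_\theta(x)=-\partial_{t_n}\psi_\theta(y).
\end{equation}
Thus regularity means that $\partial_t\varphi_\theta(x)$, or equivalently $\partial_t\psi_\theta(y)$, has rank $d$. The set
$$\Reg=\{(y,\theta)\in M\times\Theta:\ \theta\mbox{ is regular at }\psi_\theta(y)\}$$
is therefore open.

\subsection{The criterion}

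\begin{theorem}
\label{th:criterion}
Suppose that the following hold for some $T>0$:
\begin{description}
\item[(i)] for every $(x,i)\in\M$, some $\theta\in\Theta$ with $i_1=i$ is regular at $x$;
\item[(ii)] for every $y\in M$,
$$\int_{\{\theta\in\Theta\,:\,(y,\theta)\notin\Reg\}}W_\theta(y)\,p(\theta)\,d\theta<1 .$$
\end{description}
Then every invariant probability measure of $(Z_t)$ has a $C^{k-1}$ density, and only finitely many of them are ergodic.
\end{theorem}

\subsubsection*{Proof of Theorem \ref{th:criterion}}

For $g:M\times\Theta\to[0,1]$ continuous, define the sub-Markov kernel
$$K_gf(x,i)=\int_{\{i_1=i\}}g(\varphi_\theta(x),\theta)\,f(\varphi_\theta(x),i_\ell)\,p(\theta)\,d\theta .$$
It preserves continuous functions. If $\mu$ has density $\rho$, the substitution $y=\varphi_\theta(x)$ shows that $\mu K_g$ has density
\begin{equation}
\label{eq:L}
{\cal L}_g\rho(y,j)=\int_{\{i_\ell=j\}}g(y,\theta)\,J_\theta(y)\,\rho(\psi_\theta(y),i_1)\,p(\theta)\,d\theta .
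\end{equation}

\medskip\noindent
{\em Step 1: the cutoff.} Take smooth functions $h_n\geq0$, compactly supported in $\Reg$, which increase to the indicator of $\Reg$. The sets
$$\{(x,i):K_{h_n}1(x,i)>0\}\quad\mbox{and}\quad\Big\{y:\int_\Theta(1-h_n(y,\theta))W_\theta(y)p(\theta)\,d\theta<1\Big\}$$
are open and increase with $n$. By (i) the first ones cover $\M$, and by (ii) and dominated convergence the second ones cover $M$. By compactness, some $h=h_n$ satisfies
$$c:=\min_{\M}K_h1>0,\qquad \kappa:=\max_{y\in M}\int_\Theta(1-h(y,\theta))W_\theta(y)p(\theta)\,d\theta<1 .$$
Put $Q=K_h$ and $\Delta=K_{1-h}$. Then $P=Q+\Delta$ by (\ref{eq:P}), and $\Delta1\leq1-c$.

\medskip\noindent
{\em Step 2: $Q$ has a $C^{k-1}$ kernel.} Near a point of $\Reg$ we can select $d$ of the durations, say $t'$, the others being $t''$, so that $(y,t',t'')\mapsto(y,\psi_\theta(y),t'')$ is a $C^k$ diffeomorphism onto an open set. Use a finite partition of unity to split $h$ into pieces compactly supported in such neighbourhoods. For each piece, replace the variable $t'$ by $x=\psi_\theta(y)$ in (\ref{eq:L}), and integrate out $t''$. The Jacobians involved are $C^{k-1}$, so we obtain $q\in C^{k-1}(\M\times\M)$ such that
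$$\mu Q\ \mbox{ has density }\ \int_{\M}q(z,\cdot)\,\mu(dz)$$
whenever $\mu$ has a continuous density. Both $\mu Q$ and this integral depend continuously on $\mu$ for the weak* topology. The formula therefore holds for all probability measures $\mu$, and the densities of the measures $\mu Q$ form a bounded subset of $C^{k-1}(\M)$.

\medskip\noindent
{\em Step 3: $\Delta$ is a contraction of $C^{k-1}$.} Let $\nabla^n\rho$ be the $n$-th covariant derivative of $\rho\in C^{k-1}(\M)$, normed as a multilinear form. (On the flat torus it is the usual derivative.) Differentiate (\ref{eq:L}) $n\leq k-1$ times, with $g=1-h$. The only term containing $\nabla^n\rho$ is
$$(1-h)\,J_\theta\,(\nabla^n\rho)(D\psi_\theta\,\cdot\,,\ldots,D\psi_\theta\,\cdot\,),$$
whose norm is at most $(1-h)W_\theta\|\nabla^n\rho\|_\infty$. The other terms contain lower derivatives of $\rho$, with coefficients bounded on $M\times\Theta$. Hence, for some constant $C$,
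$$\|\nabla^n{\cal L}_{1-h}\rho\|_\infty\leq\kappa\|\nabla^n\rho\|_\infty+C\sum_{l<n}\|\nabla^l\rho\|_\infty .$$
For $0<\eps\leq1$, the norm $\|\rho\|_\eps=\sum_{n=0}^{k-1}\eps^n\|\nabla^n\rho\|_\infty$ on $C^{k-1}(\M)$ thus satisfies
$$\|{\cal L}_{1-h}\rho\|_\eps\leq(\kappa+Ck\eps)\|\rho\|_\eps .$$
We fix $\eps$ so that $\kappa+Ck\eps<1$.

\medskip\noindent
{\em Step 4: conclusion.} Let $\mu$ be invariant. Iterating $\mu=\mu P=\mu Q+\mu\Delta$ gives $\mu=\sum_{l<n}\mu Q\Delta^l+\mu\Delta^n$, where the last term has mass at most $(1-c)^n$. So $\mu=\sum_{l\geq0}\mu Q\Delta^l$. By Steps 2 and 3 the corresponding series of densities converges in $C^{k-1}(\M)$, and its sum is bounded by a constant $B$ independent of $\mu$.

Finally, $n$ distinct ergodic probability measures are carried by $n$ disjoint sets. Each of these has $\m$-measure at least $1/B$, so $n\leq B\,\m(\M)$. \qed

\section{Smooth invariant densities on the torus}
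\label{sec:torus}

In this section $M=\TT^2=\RR^2/\mathbb{Z}^2$, $E=\{1,2\}$, and the rates $\alpha_1=\alpha_{12}$ and $\alpha_2=\alpha_{21}$ are positive. If $\gamma$ is a periodic orbit of a vector field $F$ with flow $\Phi^t$, its {\em Floquet exponent} is
$$\Lambda(\gamma)=\frac1\tau\log\det D\Phi^\tau(x)=\frac1\tau\int_0^\tau\dv F(\Phi^s(x))\,ds,$$
where $x\in\gamma$ and $\tau$ is the period. The orbit is {\em linearly stable} if $\Lambda(\gamma)<0$.

\begin{theorem}
\label{th:torus}
Let $k\geq1$, and let $F_1,F_2$ be $C^k$ vector fields on $\TT^2$ which are linearly independent at every point. Suppose that
$$\alpha_i>-k\Lambda(\gamma)$$
for $i=1,2$ and every linearly stable periodic orbit $\gamma$ of $F_i$. Then $(Z_t)$ has finitely many ergodic probability measures, and every invariant probability measure has a $C^{k-1}$ density.
\end{theorem}

\begin{remark}
{\rm This contains \cite[Theorem 4.6]{BT}, where the vector fields are $C^r$ with $r\geq\max(k,2)$ and the inequality is required of $\min(\alpha_1,\alpha_2)$. For $C^\infty$ vector fields with no linearly stable periodic orbit, it gives $C^\infty$ densities at all rates, and so contains the smoothness theorem of \cite{BHLM}.}
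\end{remark}

\subsubsection*{Proof of Theorem \ref{th:torus}}

We first consider a single nowhere vanishing $C^1$ vector field $F$ on $\TT^2$, with flow $\Phi^t$. Let $N$ be the $C^1$ vector field orthogonal to $F$ with $\det(F,N)=1$.

The next lemma is a special case of the known principle that negative transverse exponents force a periodic sink (see Araujo \cite{Ar} and Crovisier and Yang \cite[Proposition 9.1]{CY}). On the torus it has a direct proof.

\begin{lemma}
\label{lem:closing}
Let $x_t=\Phi^t(x)$. Suppose that $x$ is a limit point of $x_t$ as $t\to\infty$, and that $\frac1t\int_0^t\dv F(x_s)\,ds\to\chi<0$. Then $x$ is periodic.
\end{lemma}

\prf We look for nearby orbits in the form $z(t)=x_t+u(t)N(x_t)$. Taking determinants, we see that for $|u|$ small the equation $\dot z=\sigma F(z)$ is equivalent to $\dot u=g(x_t,u)$ and $\sigma=\sigma(x_t,u)$, where
$$g(\cdot,u)=-\frac{\det\big(F(\cdot+uN),\,F+u\,DN\,F\big)}{\det\big(F(\cdot+uN),\,N\big)},\qquad
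\sigma(\cdot,u)=\frac{\det\big(F+u\,DN\,F,\,N\big)}{\det\big(F(\cdot+uN),\,N\big)} .$$
The functions $g$, $\partial_ug$ and $\sigma$ are continuous, with $g(\cdot,0)=0$ and $\sigma(\cdot,0)=1$. Differentiating $\det(F,N)=1$ along $F$ gives $\det(F,DN\,F)=-\det(DF\,F,N)$, whence
$$\partial_ug(\cdot,0)=\det(F,DF\,N)+\det(DF\,F,N)=\dv F .$$
Choose $\eta>0$ such that $\sigma\geq1/2$ and $\partial_ug\leq\dv F+|\chi|/2$ on $\TT^2\times[-\eta,\eta]$. As long as $|u|\leq\eta$ we then have
$$|u(t)|\leq|u(0)|\exp\Big(\int_0^t\dv F(x_s)\,ds+\frac{|\chi|t}{2}\Big).$$
The exponential tends to $0$, and in particular is bounded. So there is $\delta>0$ such that the solutions with $u(0)=u_0\in[-\delta,\delta]$ stay in $(-\eta,\eta)$ for all $t\geq0$ and tend to $0$ uniformly. The corresponding curves $z(t,u_0)$ are continuous in $u_0$, and
$$z(t,u_0)=\Phi^{s}(x+u_0N(x))\quad\mbox{for some } s\geq t/2.$$

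By the inverse function theorem, there are a neighbourhood $U$ of $x$ and continuous functions $\tau:U\to[-1,1]$ and $w:U\to[-\delta,\delta]$ such that $z=\Phi^{\tau(z)}(x+w(z)N(x))$ for $z\in U$. Since $x$ is a limit point of $x_t$, we can pick $t>2$ with $z(t,u_0)\in U$ for all $|u_0|\leq\delta$. The continuous map $u_0\mapsto w(z(t,u_0))$ of $[-\delta,\delta]$ into itself has a fixed point $u_*$. The point $x_*=x+u_*N(x)$ then satisfies $\Phi^s(x_*)=\Phi^\tau(x_*)$ with $s>1\geq\tau$, so it is periodic.

The curve $z(\cdot,u_*)$ lies on the orbit of $x_*$, and its distance to $x_t$ tends to $0$. This compact orbit thus contains every limit point of $x_t$, and in particular $x$. \qed

\begin{proposition}
\label{prop:growth}
Let $a>0$, and suppose that $\Lambda(\gamma)>-a$ for every periodic orbit $\gamma$ of $F$. Then there are $\beta\in(0,a)$ and $C\geq1$ such that, for all $t\geq0$ and $y\in\TT^2$,
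$$\det D\Phi^{-t}(y)\leq Ce^{\beta t}\quad\mbox{and}\quad\|D\Phi^{-t}(y)\|\leq Ce^{\beta t}.$$
\end{proposition}

\prf Let $\chi$ be the minimum of $\int\dv F\,d\nu$ over the compact convex set of probability measures $\nu$ invariant under the flow. It is attained at an extreme, hence ergodic, measure. If $\chi<0$, the theorems of Birkhoff and Poincar\'e provide a point satisfying the assumptions of Lemma \ref{lem:closing}, and $\chi$ is the Floquet exponent of its orbit. So $\chi>-a$ in all cases. Fix $\beta$ with $\max(0,-\chi)<\beta<a$.

By Liouville's formula,
$$j_t(y):=\det D\Phi^{-t}(y)=\exp\Big(-\int_0^t\dv F(\Phi^{-s}(y))\,ds\Big).$$
Suppose that $j_{t_n}(y_n)>e^{\beta t_n}$ for some $t_n\to\infty$. Any limit point $\nu$ of the measures $t_n^{-1}\int_0^{t_n}\delta_{\Phi^{-s}(y_n)}ds$ is then invariant and has $\int\dv F\,d\nu\leq-\beta<\chi$, which is impossible. This proves the first bound.

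In the frame $(F,N)$, the matrix of $D\Phi^{-t}(y)$ has the form
$$\begin{pmatrix}1&b_t(y)\\0&j_t(y)\end{pmatrix},$$
because the flow preserves $F$ and $\det(F,N)=1$. The chain rule gives $b_{t+s}(y)=b_t(y)+j_t(y)\,b_s(\Phi^{-t}(y))$. Since $b_s$ is bounded for $0\leq s\leq1$, we get $|b_t|\leq C'\sum_{0\leq n\leq t}j_n\leq C''e^{\beta t}$. The second bound follows, after enlarging $C$. \qed

We can now check the assumptions of Theorem \ref{th:criterion}. For a path in $\Theta$ with at least two letters we have $i_1\neq i_2$, and the first two vectors in (\ref{eq:v}) are
$$v_1=(\Phi_{i_1}^{t_1})^*F_{i_1}(x),\qquad v_2=(\Phi_{i_1}^{t_1})^*F_{i_2}(x).$$
They are linearly independent, so such a path is regular at every point. This gives (i), and shows that only one-letter paths contribute to (ii). Apply Proposition \ref{prop:growth} to $F_i$ with $a=\alpha_i/k$, and call $\beta_i<\alpha_i/k$ the resulting exponent. The integral in (ii) is at most
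$$C^k\sum_{i=1}^2\int_T^{T+1}e^{-(\alpha_i-k\beta_i)t}\,dt,$$
which is less than $1$ for $T$ large. This proves Theorem \ref{th:torus}. \qed

\begin{remark}
{\rm When $F$ has no periodic orbit, Proposition \ref{prop:growth} applies with every $a>0$. As the flow preserves $F$, it follows that $\frac1t\log\max_y\|D\Phi^{-t}(y)\|\to0$. The expansion rate of the flow thus vanishes also in the $C^1$ case, which was left open in \cite[Remark 4.14]{BT}.}
\end{remark}

\section{Smooth invariant densities under fast switching}
\label{sec:fast}

We go back to the setting of Section \ref{sec:criterion} and take $\alpha_{ij}=\alpha a_{ij}$, where $(a_{ij})$ is a fixed irreducible matrix of rates and $\alpha>0$ is a parameter.

\begin{theorem}
\label{th:fast}
Suppose that the $F_i$ are $C^k$ and that the vector fields
$$[F_{j_1},[F_{j_2},\ldots,[F_{j_s},F_{j_{s+1}}]\ldots]],\qquad 0\leq s\leq k-1,\quad j_1,\ldots,j_{s+1}\in E,$$
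span the tangent space at every point of $M$. Then, for all sufficiently large $\alpha$, $(Z_t)$ has finitely many ergodic probability measures, and every invariant probability measure has a $C^{k-1}$ density.
\end{theorem}

\begin{remark}
{\rm Theorem 4.15 of \cite{BT} is the case where brackets with $s\leq1$ suffice and $a_{ij}>0$ for all $i\neq j$. It was conjectured in \cite[Section 2]{BT23} that brackets of higher order could be allowed. Theorem \ref{th:fast} confirms this when the bracket condition holds on the whole of a closed manifold. The conjecture itself asks for the condition only on the attractor of the averaged flow, and we do not treat that situation.}
\end{remark}

\subsubsection*{Proof of Theorem \ref{th:fast}}

If $\card(E)=1$, then $d=1$ and all paths are regular, so that Theorem \ref{th:criterion} applies at once. We assume that $\card(E)\geq2$.

Call a word {\em rich} if it is a concatenation of $kd$ words each of which contains every letter of $E$. The next lemma gains one dimension at a time, as in Krener's proof of Chow's theorem \cite{Kr}.

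\begin{lemma}
\label{lem:rich}
For every rich word $\bi\in E^\ell$ there is $\delta>0$ with the following property. For each $x\in M$ and almost every $t\in(0,\delta)^\ell$, the path $\theta=(\bi,t)$ is regular both at $x$ and at $\psi_\theta(x)$.
\end{lemma}

\prf Cut $\bi$ into $d$ blocks, each containing every word of length at most $k$ as a subsequence. Consider first one block $\bj$ on its own. For a unit covector $\xi\in T_x^*M$, let $f_n(t)=\xi(v_n(x,(\bj,t)))$. These functions are $C^{k-1}$ for all real $t$, with derivatives continuous in $(x,\xi,t)$. For $n_1<\cdots<n_{s+1}$ and $s\leq k-1$, the identity $\frac{d}{dt}\big|_{t=0}(\Phi_i^t)^*G=[F_i,G]$ gives
$$\partial_{t_{n_1}}\cdots\partial_{t_{n_s}}f_{n_{s+1}}(0)=\xi\big([F_{j_{n_1}},\ldots,[F_{j_{n_s}},F_{j_{n_{s+1}}}]\ldots](x)\big).$$
Hence some derivative of order at most $k-1$ of some $f_n$ is nonzero at $t=0$. By compactness of the unit cotangent bundle, the same is true at every $t$ with coordinates in $(0,\delta)$, for some $\delta>0$ independent of $(x,\xi)$ and of the block.

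Suppose that all the $f_n$ vanish at such a $t$. Considering a nonzero derivative of least order, we see that $t\in\{g=0,\ \nabla g\neq0\}$, where $g$ is one of the finitely many derivatives of order less than $k-1$ of the $f_n$. These sets are $C^1$ hypersurfaces. So, for almost every such $t$, some $v_n$ lies outside $\ker\xi$.

Now consider the whole word. Let $V_b\subset T_xM$ be the span of the vectors $v_n$ belonging to the first $b$ blocks, with $V_0=\{0\}$. Fix the durations in these blocks, and let $\phi$ be the composition of the corresponding flows. If $V_b\neq T_xM$, choose a unit covector at $\phi(x)$ which vanishes on $D\phi(x)V_b$. Applying the above to block $b+1$ at $\phi(x)$, we get $\dim V_{b+1}>\dim V_b$ for almost all durations in that block. By Fubini's theorem, $V_d=T_xM$ for almost every $t\in(0,\delta)^\ell$. This is regularity at $x$.

By (\ref{eq:rank}), $\theta$ is regular at $\psi_\theta(x)$ exactly when the reversed path is regular at $x$ for the vector fields $-F_i$. These satisfy the same bracket condition, and the reverse of a rich word is rich. The second assertion thus follows from the first, after decreasing $\delta$. \qed

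Take $T=1$. Let $A\geq1$ be a bound for $W_\theta(y)$, independent of $\alpha$, and put $\eta=1/(3A\,\card(E))$. The successive states of $(I_t)$ form an irreducible chain whose law does not depend on $\alpha$. We can therefore choose $L$ such that the first $L$ of them form a rich word with probability at least $1-\eta$, from any initial state. Let $\delta<1/L$ be as in Lemma \ref{lem:rich} for all rich words of length $L$. For $\alpha$ large, the first $L$ holding times are all less than $\delta$ with probability at least $1-\eta$, from any initial state.

Let $G\subset\Theta$ be the set of paths with more than $L$ letters, whose first $L$ letters form a rich word and whose first $L$ durations are less than $\delta$. Since $L\delta<T$, the above gives
$$\int_{\{i_1=i\}\setminus G}p(\theta)\,d\theta\leq2\eta<1\qquad\mbox{for all } i\in E.$$
Fix $x,y\in M$. By Lemma \ref{lem:rich} and Fubini's theorem, almost every $\theta\in G$ is regular at $x$, and (i) follows. Almost every $\theta\in G$ is also regular at $\psi_\theta(y)$. To see this, fix the word and the durations after the $L$-th, and apply the lemma at the point obtained from $y$ by undoing the corresponding flows. The integral in (ii) is therefore at most $2\eta A\,\card(E)<1$, and Theorem \ref{th:criterion} applies. \qed

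\begin{thebibliography}{10}

\bibitem{Ar}
V.~Araujo, \emph{Sinks and sources for $C^1$ dynamics whose Lyapunov exponents have constant sign}, Osaka J. Math. \textbf{57} (2020), 751--788.

\bibitem{BH}
Y.~Bakhtin and T.~Hurth, \emph{Invariant densities for dynamical systems with random switching}, Nonlinearity \textbf{25} (2012), 2937--2952.

\bibitem{BHLM}
Y.~Bakhtin, T.~Hurth, S.~D. Lawley, and J.~C. Mattingly, \emph{Smooth invariant densities for random switching on the torus}, Nonlinearity \textbf{31} (2018), 1331--1350.

\bibitem{BB}
M.~Bena\"im and A.~Bichard, \emph{Regularity of invariant densities for random switching between two linear odes in $\RR^d$}, arXiv:2406.17891 (2024).

\bibitem{BLMZ}
M.~Bena\"im, S.~Le~Borgne, F.~Malrieu, and P.-A. Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 1040--1075.

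\bibitem{BT23}
M.~Bena\"im and O.~Tough, \emph{Regularity of the stationary density for systems with fast random switching}, arXiv:2212.03632 (2022).

\bibitem{BT}
M.~Bena\"im and O.~Tough, \emph{On invariant distributions of Feller Markov chains with applications to dynamical systems with random switching}, Probab. Theory Related Fields \textbf{192} (2025), 1283--1324. Statement numbers refer to arXiv:2310.17543.

\bibitem{CY}
S.~Crovisier and D.~Yang, \emph{On the nonlinear Poincar\'e flow}, arXiv:2311.13306 (2023).

\bibitem{Kr}
A.~J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\end{thebibliography}
\end{document}
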